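# The Price of Fixed Assignments in Stochastic Scheduling with Precedence Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of the expected makespan of $n$ precedence-constrained jobs with independent random processing times on $m$ identical machines. Adaptive list scheduling is a $2$-approximation. We determine, up to a power of $\log\log n$, how much is lost by fixing the job sequence of every machine in advance. For arbitrary precedence constraints and arbitrary distributions, we compute in expected polynomial time a fixed assignment policy that is within a factor of $\mathcal O(\log^2 n\,(\log\log n)^2)$ of the optimal adaptive policy. Conversely, a factor of $\Omega(\log^2 n/\log\log n)$ is unavoidable. The lower bound extends to $\delta$-delay and $\tau$-shift policies, even when $\delta$ and $\tau$ are polynomially smaller than the optimal makespan. For series-parallel orders we improve the guarantee to $\mathcal O(\log n)$. As a function of $m$ alone the worst-case loss is exactly $m$, in contrast to $\Theta(\log m/\log\log m)$ without precedence constraints.

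## 1 Introduction

Construction projects, surgical programs and parallel computations consist of tasks that depend on each other and have uncertain durations. They are often planned statically: every resource receives a sequence of tasks, and only the starting times react to delays. Such a plan is easy to communicate, but it lets delays spread. A late job holds up the jobs behind it on its machine, these hold up their successors on other machines, and so on. This paper asks how much of this effect a good plan can prevent.

We consider the problem $P\,|\,\mathrm{prec}\,|\,\mathbb E[C_{\max}]$. There are $m$ identical machines and a set $\mathcal J$ of $n$ jobs with a strict partial order $\prec$. If $i\prec j$, then $j$ cannot start before $i$ completes. Jobs are processed without preemption. The processing times $P_j\ge0$ are independent and have finite means. A *non-anticipatory policy* bases its decisions on the distributions and on what it has observed so far [19]. We write $\mathrm{OPT}$ for the optimal expected makespan of such a policy. Let

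$$W:=\sum_{j\in\mathcal J}\mathbb E[P_j],\qquad L:=\mathbb E\Big[\max_{\pi\text{ chain}}\ \sum_{j\in\pi}P_j\Big]$$

be the expected work and the expected length of the critical path. Graham's analysis of list scheduling [8] applies to every realization, so

$$\max\{W/m,\,L\}\ \le\ \mathrm{OPT}\ \le\ W/m+L. \tag{1}$$

The left inequality holds even for a scheduler that knows all processing times in advance.

**Definition 1.1 (Policy classes, following [23]).** A *fixed assignment policy* distributes the jobs into $m$ ordered queues such that the union of $\prec$ and the queue orders is acyclic. A job starts as soon as its predecessors and the jobs ahead of it in its queue are complete.

A *$\delta$-delay policy* may in addition move unstarted jobs to new positions in the queues, but a job moved at time $t$ cannot start before $t+\delta$. A *$\tau$-shift policy* may move unstarted jobs only at integer multiples of $\tau$. In both classes, only the first job of a queue can be started, and a move within one queue counts as a move.

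A fixed assignment policy is a $\delta$-delay and a $\tau$-shift policy for all $\delta$ and $\tau$. The *adaptivity gap* is the worst-case ratio between the expected makespan of the best fixed assignment policy and $\mathrm{OPT}$.

**Related Work.** Without precedence constraints the problem is well understood. Kleinberg, Rabani and Tardos [13] approximate the best fixed assignment within a constant factor, and Gupta, Kumar, Nagarajan and Shen [9] extend this to unrelated machines. The adaptivity gap is $\Theta(\log m/\log\log m)$ [9, 4]. Sagnol and Schmidt genannt Waldschmidt [23] introduced $\delta$-delay and $\tau$-shift policies and showed that they reduce the gap to $\Theta(\log\log m)$ for $\delta,\tau=\Theta(\mathrm{OPT})$. They suggested studying these classes for other job characteristics, which is the starting point of this paper. Alemán Espinosa et al. [1] obtain a constant factor in a two-stage model in which two machines are reserved for each job.

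With precedence constraints, fixed assignment policies correspond, by Dilworth's theorem, to the *earliest start policies* of stochastic project scheduling for $m$ identical machines; see Igelmund and Radermacher [11] and Möhring and Stork [20]. Static schedules for random task graphs have also been optimized by heuristics [2, 25]. Approximation guarantees are known for adaptive policies with the min-sum objective [27], and for a different model in which jobs fail at random [16]. We are not aware of an earlier nontrivial guarantee for fixed assignment policies under general precedence constraints and distributions, even relative to the best policy of that class.

Technically, our work is closest to scheduling with communication delays [22, 15, 3, 17]. In particular, Maiti et al. [17] remove job duplication from a schedule at a polylogarithmic loss, and they use layered random graphs for a lower bound. We also draw on effective sizes [13], the threshold argument for prophet inequalities [24], labelling vertices by sampled reachable vertices [7, 12], iterated use of the local lemma [14, 6], and telescoping volume ratios across scales [26, 5].

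**Our Contribution.** We show that the adaptivity gap with precedence constraints is $\log^2 n$, up to a power of $\log\log n$. The upper bound is algorithmic and needs no assumption on the variances or on the precedence graph. Since it is relative to the left side of (1), it also gives a polylogarithmic approximation of the best fixed assignment policy.

| Precedence constraints | Lower bound | Upper bound |
|---|---|---|
| arbitrary | $\Omega(\log^2 n/\log\log n)$ (Theorem 3.1) | $\mathcal O(\log^2 n\,(\log\log n)^2)$ (Theorem 2.1) |
| series-parallel | $\Omega(\log n/\log\log n)$ (no constraints, [9]) | $\mathcal O(\log n)$ (Theorem 2.11) |
| either class, in terms of $m$ | $m$ (Theorem 3.5) | $m$ (use one machine) |

The lower bounds in the first and last row also hold for $\delta$-delay and $\tau$-shift policies with $\delta,\tau=\Theta(\mathrm{OPT})$. Thus the exponential improvement found in [23] does not survive the addition of precedence constraints.

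**Organization.** Section 2 contains the upper bounds and Section 3 the lower bounds. Section 4 lists open questions. The appendix collects the probabilistic tools, the longer proofs and the notation.

## 2 Upper Bound

Our algorithms use only $W$ and $\mathcal O(\log n)$ tail probabilities of each job. We count arithmetic operations on these numbers at unit cost.

**Theorem 2.1.** *There is a randomized algorithm with expected polynomial running time that always returns a fixed assignment policy with expected makespan at most*

$$\mathcal O\big(\log^2 n\,(\log\log n)^2\big)\cdot L+\mathcal O(\log n\,\log\log n)\cdot W/m .$$

*In particular, this policy is an $\mathcal O(\log^2 n\,(\log\log n)^2)$-approximation.*

The proof has three steps. First, we give each job a nominal time such that, for every $s$, the predecessors of a job that are less than $s/4$ earlier rarely take longer than $s$. Second, we stretch the time axis so that a similar property holds for whole connected sets of jobs. Third, we repeatedly halve the time axis and give different connected components disjoint sets of machines. A delay in one component then cannot reach another before the current time interval is finished.

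We may assume that $n$ exceeds any fixed constant, since a single machine achieves $W\le nL$. We scale time so that $W=n^2$, and hence $n\le L\le n^2$. Put $p_j(s):=\mathbb P(P_j>s)$. A set of jobs is *connected* if it induces a connected subgraph of the comparability graph of $\prec$.

The makespan of a fixed assignment policy is the length of a longest path in a fixed acyclic graph. It is therefore monotone and subadditive in the vector of processing times, and it is at most their sum.

For the first step, add a dummy job $z$ of length zero that succeeds all jobs.

**Lemma 2.2.** *One can compute numbers $t_j\ge0$, $j\in\mathcal J\cup\{z\}$, such that $t_i\le t_j$ whenever $i\prec j$, $t_z\le L$, and for every $c\in\mathcal J\cup\{z\}$ and every $s\in\{1,2,4,\dots\}$,*

$$\sum_{j\prec c:\ t_j>t_c-s/4}p_j(s)\ \le\ \frac12. \tag{2}$$

*Proof.* Let $S_j$ be the earliest starting time of $j$ on unboundedly many machines, and let $\sigma_j:=\mathbb E[S_j]$. Then $\sigma_z=L$. We first show that $\sigma$ satisfies (2).

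Suppose that $A=\{j\prec c:\sigma_j>\sigma_c-s/4\}$ has $\sum_{j\in A}p_j(s)>1/2$. List $A$ as $j_1,\dots,j_r$ with successors before predecessors. Let $N$ be the first index with $P_{j_N}>s$, or $N=r$ if there is none. The event $\{N=a\}$ depends only on $P_{j_1},\dots,P_{j_a}$. None of these jobs strictly precedes $j_a$, so the event is independent of $S_{j_a}$. Since $S_c\ge S_{j_N}+P_{j_N}$, we get

$$\sigma_c\ \ge\ \min_{j\in A}\sigma_j+s\,(1-e^{-1/2})\ >\ \sigma_c-\frac s4+\frac s3,$$

a contradiction.

Now process the jobs in topological order. Let $t_c$ be the least number that is at least $0$, is at least $t_j$ for all $j\prec c$, and satisfies (2) for all $s$. By Markov's inequality only $s<2W$ matters, so $t_c$ is one of polynomially many numbers $0$, $t_j$, $t_j+s/4$. If $t_j\le\sigma_j$ for all $j\prec c$, then $\sigma_c$ is an admissible choice. Hence $t_c\le\sigma_c$ by induction. ∎

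Let $\Lambda:=\max\{t_z,n\}\le L$, and let $s^*$ be the smallest power of two larger than $4\Lambda$. We call $s\in\{1,2,4,\dots,s^*/2\}$ a *scale*. There are $\mathcal O(\log n)$ scales. For all jobs $j$ and scales $s$, let $Y_{j,s}$ be independent random variables, equal to $2s$ with probability $p_j(s)$ and to $0$ otherwise. Put $Y_j:=\sum_sY_{j,s}$.

**Lemma 2.3.** *We have $\sum_{j,s}2s\,p_j(s)\le4W$. Every fixed assignment policy satisfies $\mathbb E[C_{\max}(P)]\le3L+\mathbb E[C_{\max}(Y)]$.*

*Proof.* The first claim follows from $\sum_{s<P_j}2s\le4P_j$.

Inequality (2) for $c=z$ gives $\sum_jp_j(s^*)\le1/2$. So for each $j$, with probability at least $1/2$ and independently of $P_j$, no other job exceeds $s^*$. Therefore

$$\sum_j\mathbb E[P_j\mathbf 1_{P_j>s^*}]\le2\,\mathbb E[\max_jP_j]\le2L.$$

Next, $P_j\mathbf 1_{P_j\le s^*}$ is stochastically dominated by $1+Y_j$. Indeed, if $s\le y<2s$ for a scale $s$, then $\mathbb P(P_j>y)\le p_j(s)\le\mathbb P(Y_j>y)$. The cases $y<1$ and $y\ge s^*$ are trivial. The second claim now follows from independence, monotonicity, subadditivity and $n\le L$. ∎

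The second step produces the following structure.

**Definition 2.4 (Spacing).** A *spacing* consists of widths $w_r=2^rw_0>0$ for $r=0,\dots,R$, a time $h_j\in[0,w_R)$ for each job, and a width $w_{j,s}\in\{w_0,\dots,w_R\}$ for each job and scale. It defines the *loads*

$$\ell_{j,s}:=w_{j,s}\,p_j(s)\,e^{2s/w_{j,s}},\qquad \ell(X):=\sum_{j\in X}\sum_s\ell_{j,s}\quad(X\subseteq\mathcal J).$$

We require two properties.

- **(S1)** If $i\prec j$, then $h_j-h_i\ge w_0$.
- **(S2)** If $C$ is connected and the times $h_j$, $j\in C$, lie in a half-open interval of length $w_r$, then $\sum_{(j,s):\,j\in C,\ w_{j,s}=w_r}\ell_{j,s}\le7w_r$.

The third step turns a spacing into a policy.

**Lemma 2.5.** *Given a spacing, one can compute a fixed assignment policy with*

$$\mathbb E[C_{\max}(Y)]\ \le\ w_R\big(7(R+1)+\ln n\big)+2(R+2)\,\ell(\mathcal J)/m .$$

The proof is in Appendix B. It bounds exponential moments by induction on $r$. At level $r$ only the variables of width $w_r$ are charged as if they ran sequentially, and (S2) shows that this is cheap. The central statement is that a good spacing exists.

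**Lemma 2.6.** *In expected polynomial time one can compute a spacing with $R=\mathcal O(\log n)$, $w_R=\mathcal O(\Lambda\log n\,(\log\log n)^2)$ and $\ell(\mathcal J)=\mathcal O(W\log\log n)$.*

*Proof of Theorem 2.1.* Apply Lemma 2.5 to the spacing of Lemma 2.6. Then use Lemma 2.3, $\Lambda\le L$ and (1). ∎

It remains to prove Lemma 2.6. For each scale, we partition the jobs into cells and each cell into batches.

**Definition 2.7 (Cells).** Let $s$ be a scale and $u:=s/12$. The *window* of a job $j$ is the interval $[a,a+u)$ with $a\in u\mathbb Z$ that contains $t_j$. Put

$$D_s(j):=\{c\in\mathcal J:\ c\succeq j,\ t_c<a+3u\}.$$

Note that $j\in D_s(j)$. Two jobs are in the same *$s$-cell* if they have the same window and the same value of $\lfloor\log_2|D_s(\cdot)|\rfloor$.

**Observation 2.8.** *If $i\prec j$ have the same window, then $D_s(i)\supseteq D_s(j)$. Moreover, every job $c$ satisfies $\sum_{j:\,c\in D_s(j)}p_j(s)\le3/2$.*

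The first statement is immediate. For the second, $c\in D_s(j)$ implies $j\preceq c$ and $t_j>t_c-s/4$, so (2) applies to all terms except $j=c$.

A chain may meet about $\log n$ cells in one window. The next lemma shows that this cannot happen at many scales at once.

**Lemma 2.9.** *Let $\pi$ be a chain, and let $N_s$ be the number of $s$-cells that it meets. Then $\sum_ss\,N_s=\mathcal O(\Lambda\log n)$.*

*Proof.* For reals $a,b$, let $D(a,b)$ be the set of jobs $c$ such that $t_c<b$ and $c\succeq j$ for some $j\in\pi$ with $t_j\ge a$. The function $\varphi(a,b):=\log_2\max\{1,|D(a,b)|\}$ is non-increasing in $a$ and non-decreasing in $b$. Define

$$F(u):=u\sum_{a\in u\mathbb Z}\varphi(a,a+3u).$$

Only terms with $-3u<a\le\Lambda$ can be nonzero, so $0\le F(u)\le(\Lambda+3u)\log_2n$.

Let $u=s/12$. If $j\in\pi$ has the window $[a,a+u)$, then

$$D(a+u,a+3u)\subseteq D_s(j)\subseteq D(a,a+3u).$$

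So $\pi$ meets at most $2+\varphi(a,a+3u)-\varphi(a+u,a+3u)$ cells of this window. Shifting the summation index and using monotonicity gives

$$u\sum_{a\in u\mathbb Z}\varphi(a+u,a+3u)\ \ge\ \frac u2\sum_{a\in u\mathbb Z}\Big(\varphi\big(a,a+\tfrac{3u}2\big)+\varphi\big(a+\tfrac u2,a+2u\big)\Big)=F(u/2).$$

At most $\Lambda/u+1$ windows contain jobs. Hence $uN_s\le2(\Lambda+u)+F(u)-F(u/2)$. The sum over the scales telescopes, and $u\le s^*/24\le\Lambda/3$. ∎

**Lemma 2.10.** *Let $X$ be an $s$-cell. In expected polynomial time one can compute a random partition of $X$ into batches $X_1,X_2,\dots$, with powers of two $1\le x_1,x_2,\ldots\le\mathcal O(\log n)$, such that the following holds.*

- *(a) If $i\in X_a$, $j\in X_b$ and $i\prec j$, then $a\le b$.*
- *(b) $\sum_b1/x_b=\mathcal O((\log\log n)^2)$.*
- *(c) Every connected set $C\subseteq X_b$ satisfies $\sum_{j\in C}p_j(s)\le12e^{-2x_b}$.*
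- *(d) For every $j\in X$, the number $x_{j,s}$ of its batch satisfies $\mathbb E[e^{x_{j,s}}]=\mathcal O(\log\log n)$.*

*Properties (a)–(c) hold for every outcome.*

The proof is in Appendix B. The idea is to label each job by a sample of $\mathcal O(\log n)$ elements of $D_s(j)$. Comparable jobs with labels of equal size have equal labels, so grouping by label size already gives small components, but in $\mathcal O(\log n)$ batches. We therefore halve the sample repeatedly. A label of size $b$ shrinks atypically with probability $e^{-\Omega(b)}$, and the local lemma ensures that this happens only to groups of jobs with total probability mass $e^{-\Omega(b)}$. Those groups form batches with $x=\Theta(b)$, which count little in (b).

*Proof of Lemma 2.6.* Apply Lemma 2.10 to all cells of all scales, and set $w_{j,s}:=2s/x_{j,s}$. Then $\ell_{j,s}\le2s\,p_j(s)\,e^{x_{j,s}}$. By (d) and Lemma 2.3, $\mathbb E[\ell(\mathcal J)]=\mathcal O(W\log\log n)$. Repeat the construction until $\ell(\mathcal J)$ is at most twice this bound.

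Let $w_0:=\min_{j,s}w_{j,s}$, so that $\Omega(1/\log n)\le w_0\le2$. For $i\prec j$ define

$$d(i,j):=w_0+\sum_{s:\ i,j\text{ in different batches of scale }s}(w_{i,s}+w_{j,s}).$$

Set $h_j:=0$ if $j$ has no predecessor, and $h_j:=\max_{i\prec j}\big(h_i+d(i,j)\big)$ otherwise. Then (S1) holds.

Each $h_j$ is the sum of $d$ along some chain $\pi$. By Observation 2.8 and (a), a chain never returns to a batch that it has left. So a batch of scale $s$ with number $x_b$ contributes at most $4s/x_b$ to this sum. By (b) and Lemma 2.9,

$$h_j\le nw_0+\mathcal O\big((\log\log n)^2\big)\sum_ss\,N_s=\mathcal O\big(\Lambda\log n\,(\log\log n)^2\big).$$

Choose the least $R$ such that $w_R$ exceeds $s^*$ and all $h_j$. This gives the stated bounds on $w_R$ and $R$.

For (S2), let $C$ be connected with times in a half-open interval of length $w_r$. Fix a scale $s$ for which some $j\in C$ has $w_{j,s}=w_r$. Any $i\in C$ comparable with $j$ satisfies $|h_i-h_j|<w_{j,s}$. By the definition of $d$, it lies in the same batch of scale $s$ as $j$, and so $w_{i,s}=w_r$ too. By connectivity, all of $C$ lies in this batch, whose number is $x=2s/w_r$. By (c), the scale $s$ contributes at most $w_re^x\cdot12e^{-2x}$ to the sum in (S2). Different scales give different powers of two $x$, and $12(e^{-1}+e^{-2}+e^{-4}+\cdots)<7$. ∎

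For series-parallel orders, which include chains and forests, batches are not needed.

**Theorem 2.11.** *If $\prec$ is series-parallel, one can compute in deterministic polynomial time a fixed assignment policy with expected makespan $\mathcal O(\log n)\cdot(L+W/m)$.*

*Proof.* Let $t'$ be the numbers of Lemma 2.2 for the reversed order, which has the same value of $L$. Let $\operatorname{rank}(j)\in\{1,\dots,n\}$ be the position of $j$ in a topological order. Set

$$w_0:=2,\qquad w_{j,s}:=2s,\qquad h_j:=8\,(t_j+t'_z-t'_j)+2\operatorname{rank}(j).$$

Then (S1) holds, $\ell(\mathcal J)\le4eW$, and we can take $w_R=\mathcal O(L)$ and $R=\mathcal O(\log n)$.

For (S2), let $C$ be connected with times in a half-open interval of length $2s$. It suffices to show $\sum_{j\in C}p_j(s)\le1$, which is clear for $|C|=1$. Otherwise $C$ induces a connected series-parallel order. It therefore splits into nonempty sets $C_1,C_2$ with $i\prec j$ for all $i\in C_1$ and $j\in C_2$. For these pairs, $h_j-h_i<2s$ implies $t_j-t_i<s/4$ and $t'_i-t'_j<s/4$. Inequality (2) for a job of $C_2$ bounds the sum over $C_1$ by $1/2$. Its reversed version for a job of $C_1$ does the same for $C_2$. Now apply Lemmas 2.5 and 2.3. ∎

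## 3 Lower Bound

We show that Theorem 2.1 is optimal up to a factor of $\mathcal O((\log\log n)^3)$, even if frequent reassignments are allowed.

**Theorem 3.1.** *For infinitely many $n$ there is an instance with $n$ identically distributed Bernoulli jobs on which every fixed assignment policy has expected makespan $\Omega(\log^2n/\log\log n)\cdot\mathrm{OPT}$. The same holds for every $\delta$-delay and every $\tau$-shift policy with $\delta,\tau\ge\mathrm{OPT}/\sqrt n$.*

The proof rests on two lemmas. The first concerns fixed assignments.

**Lemma 3.2.** *For every sufficiently large integer $H$ there is an instance $I_H$ with $H2^{44H}$ identically distributed Bernoulli jobs, $W/m=1$ and $L\le8$, on which every fixed assignment policy has expected makespan $\Omega(H^2/\log H)$.*

The second transfers such bounds to the other two classes. For an instance $I$, let $I^Q$ consist of $Q$ independent copies of $I$ on the same machines, where all jobs of each copy precede all jobs of the next.

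**Lemma 3.3.** *Suppose that the total processing time of $I$ never exceeds $U$, and that every fixed assignment policy for $I$ has expected makespan at least $\Phi$. If $\delta,\tau\ge U$, then every $\delta$-delay policy for $I^Q$ has expected makespan at least $Q\Phi$, and every $\tau$-shift policy has expected makespan at least*

$$\frac{Q\Phi-2U}{1+2U/\tau}.$$

*Suppose further that the bound $\Phi$ holds for every fixed map from jobs to machines, even when the jobs are sequenced with full knowledge of the processing times. Then the conclusion remains valid when moves within a queue are unrestricted.*

Lemma 3.3 is proved in Appendix C.

*Proof of Theorem 3.1.* Let $U=H2^{44H}$ and $Q=U^3$, and consider $I_H^Q$, which has $n=U^4$ jobs. By (1), $Q\le\mathrm{OPT}\le9Q$. Hence $\delta,\tau\ge\mathrm{OPT}/\sqrt n\ge U$. By Lemmas 3.2 and 3.3, all policies in question have expected makespan $\Omega(QH^2/\log H)$. Finally, $H=\Theta(\log n)$. ∎

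We turn to Lemma 3.2. The instance has $H$ layers. In each layer, some machines are unlucky and lose $\Omega(H/\log H)$ time units, and the precedence graph passes this delay on to a constant fraction of the next layer. Put

$$N=2^{44H},\quad\beta=\sqrt N,\quad K=N^{1/4},\quad q=\beta/4,\quad m=\beta/16,\quad p=\frac1{16H\beta}.$$

We need a graph of bounded degree that spreads delays no matter how the jobs are grouped. Call two vertex sets *adjacent* if an edge joins them.

**Lemma 3.4.** *For large $H$ there is a bipartite graph with sides $V,V'$ of size $N$, in which every vertex of $V'$ has at most $2048$ neighbors, with the following property. Let $\mathcal A$ and $\mathcal B$ be families of $q/2$ disjoint $\beta$-element subsets of $V$ and of $V'$, respectively. Then some set in $\mathcal B$ is adjacent to more than $K$ sets in $\mathcal A$.*

A random graph has this property; see Appendix C.

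*Proof of Lemma 3.2.* Take layers $V_1,\dots,V_H$ of $N$ jobs each. Between $V_r$ and $V_{r+1}$ place a copy of the graph of Lemma 3.4, directed from $V=V_r$ to $V'=V_{r+1}$. Let $\prec$ be the transitive closure. Each job is *long* (length $1$) with probability $p$ and has length $0$ otherwise. Then $W=HNp=m$.

A job and its predecessors form a set of at most $2048^H=N^{1/4}$ jobs. The probability that one of these sets contains eight long jobs is at most $HN(N^{1/4}p)^8\le H/N$. Since a chain has at most $H$ jobs, $L\le7+H^2/N\le8$.

Now fix any fixed assignment policy. For each layer and machine, cut the sequence of jobs of this layer on this machine into consecutive *blocks* of $3\beta$ jobs, ignoring the remainder. Each layer has at least $(N-3\beta m)/(3\beta)\ge q$ blocks, and we keep exactly $q$. We call the three thirds of a block its *entry*, *middle* and *exit*.

Let $k:=\lfloor H/\log_2H\rfloor$. For large $H$, a given middle contains at least $k$ long jobs with probability

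$$\rho\ \ge\ \binom\beta kp^k(1-p)^\beta\ \ge\ \tfrac12(16Hk)^{-k}\ \ge\ 2^{-3H-1}.$$

Call all blocks of layer $1$ *active*. A block is *late* if it is active and its middle contains at least $k$ long jobs. A block of layer $r+1$ is *active* if its entry is adjacent to the exit of a late block of layer $r$. By induction on $r$, the middle of an active block of layer $r$ starts no earlier than $(r-1)k$, and the exit of a late block starts no earlier than $rk$.

Condition on the processing times in layers $1,\dots,r-1$. They determine the active blocks of layer $r$. Suppose that there are at least $q/2$ of these, and let $\mathcal A$ consist of the exits of $q/2$ of them. By Lemma 3.4, more than $q/2$ blocks of layer $r+1$ have an entry adjacent to more than $K$ sets in $\mathcal A$. Active blocks of layer $r$ are late independently with probability $\rho$. So each of those blocks of layer $r+1$ fails to be active with probability at most $(1-\rho)^K\le\exp(-2^{8H-1})$.

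Hence, with probability at least $1-Hq\exp(-2^{8H-1})\ge1/2$, every layer has at least $q/2$ active blocks. In this case the makespan is at least $(H-1)k$. ∎

Without precedence constraints, the adaptivity gap is logarithmic in $m$ however large $n$ is. The next theorem shows that this fails already for series-parallel orders: a fixed assignment can be almost as slow as a single machine.

**Theorem 3.5.** *Let $m\ge1$ and $\eta,\kappa>0$. There is a series-parallel instance on $m$ machines on which every fixed assignment policy, and every $\delta$-delay and $\tau$-shift policy with $\delta,\tau\ge\kappa\cdot\mathrm{OPT}$, has expected makespan at least $(m-\eta)\,\mathrm{OPT}$. This holds even if moves within a queue are unrestricted.*

*Proof.* Let $A$ be a large integer, and put $\varepsilon:=A^{-5}$ and $b:=A^4$. The jobs are the nodes of a complete ordered $b$-ary tree with $A^6$ levels. A node $u$ at depth $d\ge0$ has size $|u|:=b^{-d}$. Its processing time is $|u|$ with probability $\varepsilon$ and $0$ otherwise.

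Let $u\prec v$ if neither node is a tree ancestor of the other and $u$ lies to the left of $v$. Thus every node is in parallel with the series composition of its child subtrees. The sizes on a chain sum to at most $1$, so $L\le1$. Also $W=A$, and hence $\mathrm{OPT}\le A/m+1$.

Let $Z_v$ be the total processing time in the subtree of $v$. Then $\mathbb E[Z_v]\le A|v|$ and $\operatorname{Var}(Z_v)\le2\varepsilon|v|^2$, so $\mathbb E[Z_v^2]\le4A^2|v|^2$. For an inner node $u$ we obtain

$$\mathbb E\Big[\max_{v\text{ child of }u}Z_v\Big]\ \le\ \Big(\sum_{v\text{ child of }u}\mathbb E[Z_v^2]\Big)^{1/2}\le\ \frac{2|u|}A. \tag{3}$$

Fix a map from jobs to machines, and for each realization fix any feasible schedule that respects it. Say that two jobs *overlap* if they run simultaneously for a positive amount of time. Let $O_u$ be the total processing time of the proper tree descendants of $u$ that overlap $u$. If we discard every job that overlaps one of its proper tree ancestors, then no two remaining jobs overlap. Therefore

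$$C_{\max}\ \ge\ \sum_uP_u-\sum_uO_u .$$

Call an inner node $u$ *free* if one of its child subtrees contains no job on the machine of $u$, and choose one such subtree. For distinct free nodes on the same machine, the chosen subtrees are disjoint. Hence the sizes of all free nodes sum to at most $mb$. We have $O_u=0$ if $P_u=0$, so independence gives $\mathbb E[O_u]\le\varepsilon A|u|$. The free nodes thus contribute at most $\varepsilon Amb=m$ to $\sum_u\mathbb E[O_u]$.

If an inner node $u$ is not free, it overlaps jobs from at most two of its child subtrees. Otherwise some child subtree would lie strictly between two overlapped ones. Its job on the machine of $u$ would then have to start strictly after the start of $u$ and strictly before its completion, which is impossible. By (3) and independence, $\mathbb E[O_u]\le4\varepsilon|u|/A$. All sizes sum to $A^6$, so these nodes contribute at most $4$.

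We conclude that $\mathbb E[C_{\max}]\ge A-m-4$, however the jobs are sequenced. Choose $A$ such that $(A-m-4)/(A/m+1)>m-\eta/2$. Now apply Lemma 3.3 with $U=A^6$. The optimum for $Q$ copies lies between $QA/m$ and $Q(A/m+1)$. So $U/\delta$ and $U/\tau$ tend to $0$ as $Q\to\infty$, and the theorem follows for large $Q$. ∎

## 4 Conclusion

With precedence constraints, fixing the machine sequences in advance costs a factor of $\log^2n$ in the worst case, up to a power of $\log\log n$, and a policy with this guarantee can be computed efficiently. Delayed or periodic reassignments do not improve the worst case for $\delta,\tau\ge\mathrm{OPT}/\sqrt n$. No guarantee better than $m$ is possible in terms of the number of machines alone.

We have not determined the exact power of $\log\log n$. It is also open how large the gap is, in terms of $n$, when only the machine of each job is fixed and the order may adapt. Theorem 3.5 covers this case, but Theorem 3.1 does not. Finally, one may ask whether the best fixed assignment policy can be approximated within $o(\log^2 n)$, and whether reserving a few machines per job, as in [1], restores a constant guarantee.

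## A Useful results in probability theory

**Lemma A.1 (Chernoff–Hoeffding bounds, see [18]).** *If $X$ is binomial with mean $\mu$, then $\mathbb P(X\le\mu/2)\le e^{-\mu/8}$, and $\mathbb P(X\ge a)\le2^{-a}$ for $a\ge6\mu$. If $X\sim\operatorname{Bin}(b,1/2)$, then $\mathbb P(X\ge3b/4)\le e^{-b/8}$.*

**Lemma A.2 (Algorithmic local lemma [21, 10]).** *Let $\mathcal E$ be a finite family of events determined by finitely many independent random variables. For any event $E$ determined by these variables, let $\Gamma(E)$ be the set of events in $\mathcal E\setminus\{E\}$ that share a variable with $E$. Suppose that numbers $y_E\in(0,1)$ satisfy*

$$\mathbb P(E)\le y_E\prod_{E'\in\Gamma(E)}(1-y_{E'})\qquad\text{for all }E\in\mathcal E.$$

*Then the Moser–Tardos algorithm finds an outcome that avoids all events of $\mathcal E$, using at most $\sum_{E\in\mathcal E}y_E/(1-y_E)$ resamplings in expectation. Any event $E$ determined by the variables holds for its output with probability at most $\mathbb P(E)\prod_{E'\in\Gamma(E)}(1-y_{E'})^{-1}$.*

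For a bounded random variable $X$ and $w>0$, let $\Psi_w(X):=w\ln\mathbb E[e^{X/w}]$. This is a form of the effective size used in [13].

**Lemma A.3.**

- *(a) $\Psi_w(X)$ is monotone in $X$, non-increasing in $w$, and at least $\mathbb E[X]$.*
- *(b) $\Psi_w$ is additive on sums of independent random variables.*
- *(c) If $\Psi_w(X_i)\le\theta+w\ln n_i$ for all $i$, then $\Psi_w(\max_iX_i)\le\theta+w\ln\sum_in_i$.*

*Proof.* Part (a) follows from Jensen's inequality, and (b) is immediate. Part (c) follows from $e^{\max_iX_i/w}\le\sum_ie^{X_i/w}$. ∎

## B Omitted proofs of Section 2

*Proof of Lemma 2.5.* By $\ln(1+y)\le y$, we have $\Psi_{w_{j,s}}(Y_{j,s})\le\ell_{j,s}$. For a policy on a set $X$ of jobs with the induced order, let $M_r$ denote its makespan when job $j$ has processing time $\sum_{s:\,w_{j,s}\le w_r}Y_{j,s}$. By Lemma A.3, running $X$ on a single machine in topological order gives

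$$\Psi_{w_r}(M_r)\le\ell(X). \tag{4}$$

We combine policies for disjoint sets $X_1,X_2$ in two ways.

- If no job of $X_1$ is comparable with a job of $X_2$, we can use disjoint sets of machines. The makespan is then the maximum of the two makespans.
- If no job of $X_2$ precedes a job of $X_1$, we can append the queues for $X_2$ to those for $X_1$. This creates no cycle. Every path visits $X_1$ before $X_2$, so the makespan is at most the sum of the two makespans, which are independent.

Let $X$ be a nonempty set whose times lie in a half-open interval of length $w_r$, and let $k\ge1$. Put $\lambda:=2\ell(X)/(k+1)$. We construct a policy for $X$ on $k$ machines such that

$$\Psi_{w_r}(M_r)\le w_r\big(7(r+1)+\ln|X|\big)+\begin{cases}(r+1)\lambda&\text{if }X\text{ is connected},\qquad(\mathrm C_r)\\ (r+2)\lambda&\text{in general}.\qquad\qquad\ \ \,(\mathrm G_r)\end{cases}$$

The lemma follows from $(\mathrm G_R)$ with $X=\mathcal J$ and $k=m$.

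*Proof of $(\mathrm C_0)$.* By (S1), $X$ is a single job. By (S2), $\Psi_{w_0}(M_0)\le7w_0$.

*$(\mathrm C_r)$ implies $(\mathrm G_r)$.* If $\lambda=0$, use (4). Otherwise split $X$ into connected components. Call a component $C$ *large* if $\ell(C)>\lambda/2$, and give it $k_C:=\lceil2\ell(C)/\lambda\rceil-1$ machines. Then

$$1\le k_C<2\ell(C)/\lambda\qquad\text{and}\qquad2\ell(C)/(k_C+1)\le\lambda.$$

Pack the other components greedily into groups with load in $(\lambda/2,\lambda]$. This leaves a remainder with load at most $\lambda/2$. Give each group $G$ one machine, and note that $1<2\ell(G)/\lambda$. In total we use fewer than $2\ell(X)/\lambda=k+1$ machines, hence at most $k$.

Schedule the large components by $(\mathrm C_r)$ and the groups by (4), on disjoint sets of machines. Each of these parts $X'$ satisfies

$$\Psi_{w_r}(M_r)\le w_r\big(7(r+1)+\ln|X'|\big)+(r+1)\lambda.$$

By Lemma A.3(c), their union satisfies the same bound with $|X|$ in place of $|X'|$. Appending the remainder on one machine adds at most $\lambda/2$, by (4) and Lemma A.3(b).

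*$(\mathrm G_{r-1})$ implies $(\mathrm C_r)$.* Halve the interval. This splits $X$ into an earlier part and a later part, and by (S1) no job of the later part precedes a job of the earlier part. Schedule each nonempty part on all $k$ machines by $(\mathrm G_{r-1})$, and append the second policy to the first. By Lemma A.3(a) and (b),

$$\Psi_{w_r}(M_{r-1})\le\Psi_{w_{r-1}}(M_{r-1})\le2w_{r-1}\big(7r+\ln|X|\big)+(r+1)\lambda .$$

Moreover,

$$M_r\le M_{r-1}+\sum_{(j,s):\,j\in X,\ w_{j,s}=w_r}Y_{j,s},$$

and the sum is independent of $M_{r-1}$. Since $X$ is connected, (S2) bounds $\Psi_{w_r}$ of the sum by $7w_r$. As $2w_{r-1}=w_r$, this proves $(\mathrm C_r)$.

The sets treated at one step of the recursion are disjoint, so the construction takes polynomial time. ∎

*Proof of Lemma 2.10.* We maintain a set $X'\subseteq X$ of unplaced jobs, a set $Z\subseteq\mathcal J$ of *centers* and a number $B$. The *label* of $j\in X'$ is $S(j):=D_s(j)\cap Z$. The invariant is

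$$1\le|S(j)|\le B\qquad\text{for all }j\in X'.$$

By Observation 2.8, $i\prec j$ implies $S(i)\supseteq S(j)$.

*Initialization.* Let $X':=X$ and $B:=48\ln n$. Since $X$ is a cell, there is a number $\nu$ with $\nu\le|D_s(j)|<2\nu$ for all $j\in X$. Put each job into $Z$ independently with probability $\min\{1,4\ln n/\nu\}$. A given label is empty with probability at most $n^{-4}$. Its expected size is at most $8\ln n$, so its size exceeds $B$ with probability at most $2^{-48\ln n}$. We repeat the sampling until the invariant holds.

*Halving the centers.* Each round begins as follows. A *cluster* is a maximal subset $G\subseteq X'$ of jobs with the same label $S_G$. Put $b_G:=|S_G|$ and $p(G):=\sum_{j\in G}p_j(s)$. By Observation 2.8,

$$\sum_{G:\ c\in S_G}p(G)\le3/2\qquad\text{for every center }c. \tag{5}$$

Let $Z'$ contain each center independently with probability $1/2$. Let $E_G$ be the event that $|S_G\cap Z'|$ equals $0$ or exceeds $3b_G/4$. By Lemma A.1, $\mathbb P(E_G)\le2e^{-b_G/8}$.

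Call $G$ *heavy* if $b_G>256$ and $p(G)>e^{-b_G/32}$. For heavy $G$ put $y_G:=e^{-b_G/16}$, so that $y_G\le e^{-8}p(G)$. By (5), the numbers $y_G$ of the heavy clusters whose labels contain a given center sum to less than $10^{-3}$. Consider any cluster $G$ with $b_G>256$. The product of $1-y_{G'}$ over all heavy clusters $G'$ whose labels meet $S_G$ is at least $e^{-b_G/500}$. Moreover,

$$\mathbb P(E_G)\le2e^{-b_G/8}\le e^{-b_G/16}\cdot e^{-b_G/500}.$$

So Lemma A.2 applies to the events of the heavy clusters. With at most $n$ resamplings in expectation, it yields a set $Z'$ with two properties.

- (i) No event $E_G$ with $G$ heavy occurs.
- (ii) For every cluster with $b_G>256$, the event $E_G$ occurs with probability at most $e^{-b_G/16}$.

*Forming batches.* Split $X'$ into three parts.

- The *front* consists of the jobs with $|S(j)\cap Z'|>3B/4$.
- The *back* consists of the jobs outside the front with $|S(j)|\le256$ or $S(j)\cap Z'=\emptyset$.
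- The *core* consists of all other jobs.

Labels shrink along $\prec$. Hence the front is closed under taking predecessors in $X'$, and the back is closed under taking successors in $X'$.

Split the front and the back into batches according to $b=|S(j)|$, each in decreasing order of $b$. Such a batch receives $x=1$ if $b\le256$. Otherwise $x$ is the largest power of two not exceeding $b/64$.

The next round treats the core, with centers $Z'$ and bound $3B/4$. The invariant holds by construction. All later batches are inserted between the current front and the current back. Once $B\le256$, the core is empty. So there are $\mathcal O(\log\log n)$ rounds.

*Verification.* Property (a) follows from the order of the batches, and $x=\mathcal O(\log n)$ follows from $b\le48\ln n$.

One round contributes at most $2\big(256+\sum_{b\le48\ln n}128/b\big)=\mathcal O(\log\log n)$ to the sum in (b). This proves (b).

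For (c), two comparable jobs in one batch have nested labels of equal size, hence equal labels. So a connected subset of a batch lies in one cluster $G$ of the round in which the batch was formed. If $b_G\le256$, then $x=1$. As $S_G\ne\emptyset$, inequality (5) gives $p(G)\le3/2\le12e^{-2}$. If $b_G>256$, then membership in the front or the back implies $E_G$. By (i), $G$ is not heavy, so $p(G)\le e^{-b_G/32}\le e^{-2x}$.

For (d), condition on the state at the start of a round. By (ii), an unplaced job with label size $b>256$ is placed in this round with probability at most $e^{-b/16}$, and in that case $e^x\le e^{b/64}$. Each round therefore contributes at most $1$ to $\mathbb E[e^{x_{j,s}}]$ in this way. Placement with $x=1$ contributes at most $e$ in total. ∎

## C Omitted proofs of Section 3

*Proof of Lemma 3.3.* Let $T_r$ be the completion time of copy $r$, and $T_0=0$. Consider the queues at the moment when copy $r-1$ completes (the initial queues if $r=1$), restricted to the jobs of copy $r$. Let $X_r$ be the makespan of copy $r$ under the fixed assignment policy that they define. If they form a cycle with $\prec$, let $X_r$ be the total processing time of the copy instead.

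No job of copy $r$ has started at that moment, so these queues are independent of its processing times. Thus $\mathbb E[X_r]\ge\Phi$ and $X_r\le U$.

Call copy $r$ *disturbed* if one of its jobs is moved after that moment. In the cyclic case the copy must be disturbed. An undisturbed copy satisfies $T_r-T_{r-1}\ge X_r$.

Under a $\delta$-delay policy, a disturbed copy satisfies $T_r-T_{r-1}\ge\delta\ge X_r$ as well. So $C_{\max}\ge\sum_rX_r$, which gives the first bound.

Under a $\tau$-shift policy, the interval $[T_{r-1},T_r]$ of a disturbed copy contains a multiple of $\tau$. If $X_r>0$, this interval has positive length. Every multiple of $\tau$ lies in at most two such intervals. Therefore

$$\sum_rX_r\le C_{\max}+2U\,(C_{\max}/\tau+1),$$

and taking expectations gives the second bound.

For the last statement, let $X_r$ be the least makespan of copy $r$ subject to the map from jobs to machines at that moment. Call the copy disturbed only if one of its jobs changes machines. The rest of the argument is unchanged. ∎

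*Proof of Lemma 3.4.* Let every vertex of $V'$ make $2048$ independent uniform *picks* from $V$, and join it to the picked vertices. We show that the following two statements hold with probability $1-o(1)$.

First, from any $N/8$ vertices of $V'$, at least $16N$ picks land in any given set of $N/8$ vertices of $V$. For a fixed pair of sets, the number of such picks is binomial with mean $32N$. So the statement fails for this pair with probability at most $e^{-4N}$, and there are at most $4^N$ pairs.

For the second statement, let a *pattern* consist of families $\mathcal A,\mathcal B$ as in the lemma, together with a list of at most $K$ sets of $\mathcal A$ for each set of $\mathcal B$. A pick *follows* the pattern if it is made by a vertex in a set of $\mathcal B$ and lands in a set on the corresponding list. We claim that no pattern is followed by $16N$ picks.

There are at most $N^N$ choices for each of $\mathcal A$ and $\mathcal B$, and at most $(q/2+1)^{Kq/2}\le N^N$ choices for the lists. The picks are independent, and each follows a fixed pattern with probability at most $K\beta/N=N^{-1/4}$. By the union bound, the claim fails with probability at most

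$$N^{3N}\cdot2^{2048N}\cdot\big(N^{-1/4}\big)^{16N}=\big(2^{2048}/N\big)^N=o(1).$$

Fix an outcome for which both statements hold. Suppose that every set in $\mathcal B$ is adjacent to at most $K$ sets in $\mathcal A$. These adjacencies define a pattern that is followed by all picks from $\bigcup\mathcal B$ into $\bigcup\mathcal A$. Both unions have $q\beta/2=N/8$ elements, so there are at least $16N$ such picks. This contradicts the second statement. ∎

## D Overview of notation

| Notation | Description |
|---|---|
| $W$, $L$ | expected work and expected critical path length |
| $p_j(s)$, $Y_{j,s}$ | tail probability and rounded processing time of job $j$ at scale $s$ |
| $t_j$, $\Lambda$, $s^*$ | nominal time (Lemma 2.2), time horizon, truncation threshold |
| $h_j$, $w_r$, $w_{j,s}$, $\ell_{j,s}$ | times, widths and loads of a spacing (Definition 2.4) |
| $D_s(j)$ | job $j$ and its successors that are close in nominal time (Definition 2.7) |
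| $x_{j,s}$ | number attached to the batch of $j$ at scale $s$ (Lemma 2.10) |
| $\Psi_w$ | effective size (Lemma A.3) |
| $H$, $N$, $\beta$, $q$, $K$ | parameters of the instance $I_H$ (Section 3) |
| $I^Q$ | series composition of $Q$ copies of $I$ |
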